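\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\s}{{\mathbb S}}
\renewcommand{\O}{{\mathcal O}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Hurwitz-type bound and fundamental group]{Hurwitz-type bound, fundamental group, and periodic maps of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for most fundamental groups, the finite symmetries of a $4$-manifold are bounded in terms of the fundamental group and the second Betti number. The bound comes from a new obstruction. Let $X$ be a closed oriented $4$-manifold whose fundamental group $\pi$ is torsion-free and centerless. If a locally linear map of prime order $p$ acts trivially on the rational homology of $X$ and by an inner automorphism on $\pi$, then $\pi$ is a free product of a free group and of groups satisfying three-dimensional Poincar\'e or Poincar\'e--Lefschetz duality over $\F_p$. There is a similar statement when $\pi$ has a center. For all other $\pi$ we obtain a form of Borel's rigidity theorem which holds for every $4$-manifold with fundamental group $\pi$, aspherical or not. This answers Chen's question on Hurwitz-type bounds affirmatively for every $4$-manifold whose fundamental group is a random group, or a torsion-free hyperbolic group not of $3$-manifold type. The same holds when $\chi(X)\neq 0$ and $\pi$ is a linear group not virtually of that type.
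\end{abstract}

\section{Introduction}

This paper concerns the finite groups that can act on a given $4$-manifold. Unless stated otherwise, $4$-manifolds are closed, connected, oriented topological manifolds, and group actions are effective and locally linear. Smooth actions are a special case. We start from a question of Chen \cite{C0,C1}.

\vspace{3mm}

{\it Problem 1: Let $X$ be a $4$-manifold without circle actions. Are the primes $p$ for which $\Z_p$ acts on $X$ bounded? If so, which invariants of $X$ control the bound?}

\vspace{3mm}

Chen calls such a bound a {\it Hurwitz-type bound}. For holomorphic actions he found one which is linear in the size of the homology, and for symplectic actions one which also involves the canonical class \cite{C0}. For smooth actions he showed that homology, intersection form and Seiberg--Witten invariant together do not determine a bound \cite[Theorem 1.1]{C1}. For locally linear actions on simply connected $4$-manifolds there is no bound at all, by Edmonds \cite{Ed}. We prove that a bound of the holomorphic kind holds for all locally linear actions, under a condition on the fundamental group alone.

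Some groups must be excluded. If $V$ is a compact orientable $3$-manifold with nonempty boundary, then $\partial(V\times D^2)$ has fundamental group $\pi_1(V)$ and carries a circle action. Circle bundles over $3$-manifolds give further examples. Our exceptions are the algebraic counterparts of these.

Let $p$ be a prime, let $k=\F_p$, and let $H$ be a group of type $FP$ over $k$. We call $H$ a {\it closed piece} if $H^i(H;kH)=0$ for $i\neq 3$ and $H^3(H;kH)$ is the trivial module $k$. We call $H$ a {\it bounded piece} if $H^i(H;kH)=0$ for $i\neq 2$ and
$$
H^2(H;kH)\cong \ker\Big(\bigoplus_{j=1}^r k[H/S_j]\rightarrow k\Big),
$$
where the subgroups $S_1,\dots,S_r$ are fundamental groups of closed aspherical surfaces. These conditions say that $H$, respectively $(H,\{S_j\})$, satisfies orientable Poincar\'e duality of dimension three over $k$ (cf. \cite{BE}). A group is {\it of $3$-manifold type at $p$} if it has no element of order $p$ and is the fundamental group of a finite graph of groups in which every edge group is finite and every vertex group is finite or a piece. For a torsion-free group this means that it is a free product of a finitely generated free group and finitely many pieces. By the sphere and loop theorems, torsion-free fundamental groups of compact orientable $3$-manifolds are of $3$-manifold type at every prime.

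We write $Z(\pi)$ for the center of $\pi$ and $b_2$ for the second Betti number.

\begin{theorem}\label{thm:bound}
Let $\pi$ be a group such that $\pi$ and $\pi/Z(\pi)$ are torsion-free. Assume that no quotient $\pi/\langle z\rangle$ with $z\in Z(\pi)$, including $\pi$ itself, is of $3$-manifold type at any prime. Let $X$ be any $4$-manifold with $\pi_1(X)=\pi$.
\begin{itemize}
\item[(a)] Every finite group acting on $X$ and preserving the orientation injects into $\Out(\pi)\times \GL(H_2(X;\Z)/Tor)$. In particular, no nontrivial periodic map of $X$ is homotopic to the identity.
\item[(b)] Suppose the finite subgroups of $\Out(\pi)$ have order at most $c$. Then every finite group acting on $X$ has order at most $2c\cdot 3^{\,b_2(X)^2}$. If $\Z_p$ acts on $X$ for an odd prime $p$, then
$$
p\leq \max\{c,\;1+b_2(X)\}.
$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:hyp}
The conclusions of Theorem \ref{thm:bound}, with a finite constant $c$, hold in the following cases.
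\begin{itemize}
\item[(a)] $\pi_1(X)$ is a torsion-free word-hyperbolic group which is not of $3$-manifold type at any prime. This includes every nontrivial torsion-free hyperbolic group with positive Euler characteristic. With overwhelming probability it includes a random group at any density $0<d<1/2$.
\item[(b)] $X=Y\#\Sigma$, where $\pi_1(Y)$ is trivial or torsion-free hyperbolic, and $\Sigma$ is a certain smooth homology $4$-sphere independent of $Y$.
\end{itemize}
\end{corollary}

\noindent{\bf Remarks}
(1) Borel proved that a finite group acting on a closed aspherical manifold with centerless fundamental group $\pi$ injects into $\Out(\pi)$ (cf. \cite{CR}). The extensions in \cite{SY,GLO} still require the fundamental class to survive in the homology of an aspherical space. Theorem \ref{thm:bound} requires nothing of the kind. For instance, $X$ may be the boundary of a thickened $2$-complex, and it may be stabilized arbitrarily. No such theorem holds in dimensions $n\geq 5$, where the construction $\partial(V\times D^2)$ realizes every finitely presented group by an $n$-manifold with a circle action.

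(2) The linear growth of the bound on $p$ is optimal for every $\pi$, and the order of the group cannot be bounded by a polynomial in $b_2$. See Proposition \ref{prop:sharp}.

(3) Problem 2 of \cite{C1} asks for ways to destroy the circle actions of a $4$-manifold while keeping its invariants. If $Y$ is smooth with $b_2^+>1$, then $Y\#\Sigma$ has the same homology, intersection form and Seiberg--Witten invariant as $Y$ (cf. \cite{KMT}). Corollary \ref{cor:hyp}(b) shows that this operation removes all large finite symmetries along with the smooth circle actions.

\vspace{3mm}

For linear groups and nonzero Euler characteristic, no hypothesis on torsion, center or outer automorphisms is needed.

\begin{theorem}\label{thm:linear}
Let $X$ be a $4$-manifold with $\chi(X)\neq 0$ whose fundamental group embeds in $\GL_n(\C)$ for some $n$. Then either the finite groups acting on $X$ have bounded order, or $\pi_1(X)$ has a subgroup of finite index which is of $3$-manifold type at some prime.
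\end{theorem}

Both theorems rest on the following obstruction, which is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $X$ be a $4$-manifold with torsion-free fundamental group $\pi$, and let $p$ be a prime such that $\pi/Z(\pi)$ has no element of order $p$. Suppose $X$ has a periodic map $g$ of order $p$ which acts trivially on $H_\ast(X;\Q)$ and induces an inner automorphism of $\pi$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $\pi$ is of $3$-manifold type at $p$.
\item[(b)] $g$ has no fixed points, $\chi(X)=0$, and $\pi/\langle z\rangle$ is of $3$-manifold type at $p$ for some central element $z$ of infinite order.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks}
(1) For a circle action, the fundamental group is constrained because the orbit space is three-dimensional. The orbit space of $g$ is four-dimensional, and $X$ need not have any circle action. What the proof finds is a chain complex which behaves like that of a three-dimensional orbit space. Its boundary consists of spheres and of the surfaces obtained by compressing the fixed surfaces of $g$. Theorem \ref{thm:main} is thus a counterpart, for a single periodic map, of the fundamental group obstruction to circle actions in \cite[Theorem 1.3]{C1}. It is also a four-dimensional relative of the theorem of Freedman and Yau on homotopically trivial symmetries of Haken manifolds \cite{FY}.

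(2) The closest earlier results known to us are those of McCooey \cite{Mc} and Hambleton--Pamuk \cite{HP}. They show, under homological hypotheses, that a group acting homologically trivially on a non-simply connected $4$-manifold is cyclic or has small rank. They do not exclude cyclic groups.

(3) Three ingredients of the proof come from elsewhere. The vanishing of twisted homology away from $p$ is a standard feature of homologically trivial actions (cf. Weinberger \cite{W}). The use of Kaplansky's theorem to kill a stably free module of rank zero is familiar from the study of $4$-manifolds with $\chi=0$ (cf. Hillman \cite{H}). The final decomposition is modelled on the theory of three-dimensional Poincar\'e complexes of Turaev \cite{T} and Crisp \cite{Cr}.

\vspace{3mm}

Our results give no bound when $\pi_1(X)$ is of $3$-manifold type. In particular they say nothing about simply connected manifolds, or about Problem 3 of \cite{C1}. We also leave open whether the exceptional groups are more than the obvious ones.

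\vspace{3mm}

{\it Problem 2: In Theorem \ref{thm:main}(a), must $\pi$ be the fundamental group of a compact $3$-manifold?}

\vspace{3mm}

Section 2 proves Theorem \ref{thm:main}. Section 3 deduces the Hurwitz-type bounds and constructs the examples which show how sharp they are.

\section{Constraints from a homologically trivial periodic map}

We prove the following statement first, and deduce Theorem \ref{thm:main} at the end of the section.

\begin{theorem}\label{thm:tech}
Let $X$ be a $4$-manifold with torsion-free fundamental group $\pi$. Let $g$ be an orientation-preserving periodic map of prime order $p$ whose fixed-point set $F$ satisfies $\chi(F)=\chi(X)$. Suppose $g$ has a lift $t$ to the universal cover $\tilde X$ which commutes with $\pi$, and put $z=t^p\in Z(\pi)$ and $\Gamma=\pi/\langle z\rangle$. Assume either that $z=1$, or that $F=\emptyset$ and $\Gamma$ has no element of order $p$. Then $\Gamma$ is of $3$-manifold type at $p$.
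\end{theorem}

We fix some notation. Put
$$
G=\langle g\rangle,\quad k=\F_p,\quad \zeta=e^{2\pi i/p},\quad \O=\Z[\zeta],\quad \lambda=1-\zeta,\quad K=\Q(\zeta),
$$
so that $\O/\lambda\O=k$. Let $\hat\pi$ be the group of homeomorphisms of $\tilde X$ generated by $\pi$ and $t$. The element $t$ is central in $\hat\pi$, and there are homomorphisms
$$
\rho:\hat\pi\rightarrow\hat\pi/\langle t\rangle=\Gamma,\qquad \epsilon:\hat\pi\rightarrow\langle\zeta\rangle,\quad \epsilon(\pi)=1,\quad\epsilon(t)=\zeta .
$$
In all cases $\Gamma$ is finitely presented and has no element of order $p$.

The set $F$ consists of finitely many points and closed surfaces. The surfaces have invariant tubular neighborhoods, as one sees by applying \cite[\S 9.3]{FQ} to their images in $X/G$. If $F\neq\emptyset$, then $\hat\pi=\pi\times\langle t\rangle$, and $\langle t\rangle$ is the only subgroup of order $p$ in $\hat\pi$. Hence $t$ fixes the preimage of $F$ pointwise.

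By Dunwoody's accessibility theorem \cite{D}, $\Gamma$ acts without inversions on a tree $T$ with finite quotient and finite edge stabilizers, such that each vertex stabilizer $\Gamma_v$ is finitely generated and is either finite or one-ended. We must show that the one-ended vertex groups are pieces. We shall often use two facts. Every module over a finite subgroup of $\Gamma$, with coefficients in $k$, is projective. And $H^1(\Gamma_v;N)=0$ for every vertex $v$ and every projective $k\Gamma_v$-module $N$.

\begin{lemma}\label{lem:compress}
We may assume that for each surface $S\subset F$, the image of $\pi_1(S)$ in $\Gamma$ fixes a vertex of $T$.
\end{lemma}

\begin{proof}
If $F\neq\emptyset$ then $\Gamma=\pi$ is torsion-free, so the edge stabilizers are trivial. Build a $K(\pi,1)$ from vertex spaces joined by intervals, according to the graph of groups $T/\Gamma$. Make the classifying map of each fixed surface transverse to the midpoints of the intervals. The preimage of the midpoints is a finite union of disjoint two-sided simple closed curves in $F$, each null-homotopic in $X$.

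Each curve has an invariant neighborhood $\s^1\times D^1\times D^2$ in which $g$ rotates the last factor. Replace it by $D^2\times\s^2$, with $g$ rotating $\s^2$. This does not change $\pi$. The new universal cover is obtained from $\tilde X$ by surgery on all lifts of the curves, so the action of $\pi\times\langle t\rangle$ extends to it. Each surgery adds $2$ to both $\chi(X)$ and $\chi(F)$, so the hypotheses of Theorem \ref{thm:tech} are preserved. The new fixed surfaces are the complementary regions of the curves, capped off by discs. The fundamental group of each region maps into a conjugate of a vertex group.
\end{proof}

Let $X_0$ be the complement of an invariant open tubular neighborhood of $F$, and put $Q=X_0/G$. If $F=\emptyset$, we also remove from $Q$ an open tubular neighborhood of an embedded circle representing $t\in\hat\pi=\pi_1(Q)$. In both cases $Q$ is a compact oriented $4$-manifold with nonempty boundary, and
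$$
\chi(Q)=\frac{\chi(X)-\chi(F)}{p}=0 .
$$
The natural map $\pi_1(Q)\rightarrow\hat\pi$ is onto. Its kernel is normally generated by the $p$-th powers of the meridians of the fixed surfaces in $X/G$.

Let $R=\O\Gamma$, with the involution which inverts $\zeta$ and the elements of $\Gamma$. We use the involution to turn right modules into left modules. The homomorphism $\Z[\pi_1(Q)]\rightarrow R$ given by $x\mapsto\epsilon(x)\rho(x)$ respects the involutions. It defines chain complexes
$$
D=C_\ast(Q;R),\qquad B=C_\ast(\partial Q;R),\qquad D'=C_\ast(Q,\partial Q;R).
$$
Compact manifolds have finite homotopy type, so we may take these to be finite complexes of finitely generated free $R$-modules. Poincar\'e--Lefschetz duality gives homotopy equivalences $D^{4-\ast}\simeq D'$ and $(D')^{4-\ast}\simeq D$. If $\hat Q\rightarrow Q$ is the $\Gamma$-cover defined by $\rho$, then $H_\ast(D)=H_\ast(\hat Q;\O)$, where $\O$ is the local system given by $\epsilon$.

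The homology of $B$ is easy to describe. Let $Y$ be a component of $\partial Q$ and let $B_Y$ be the corresponding summand of $B$.
\begin{itemize}
\item[(i)] Suppose $Y$ is the link of an isolated fixed point, or is the copy of $\s^1\times\s^2$ added when $F=\emptyset$. Then $\rho$ is trivial on $\pi_1(Y)$, and $\epsilon$ sends a generator to a primitive $p$-th root of unity. So $H_i(B_Y)$ is $k\Gamma$ for $i=0,2$ and is zero otherwise.
\item[(ii)] Suppose $Y$ is a circle bundle over a fixed surface $S$. The fiber lies in $\ker\rho$, and its homology with coefficients in $\O$ is $k$, concentrated in degree $0$. Hence $H_i(B_Y)=H_i(\hat S;k)$, where $\hat S\rightarrow S$ is the induced $\Gamma$-cover.
\end{itemize}
In particular $B\otimes\Q$ is acyclic. Let $\Omega$ be the set of components of $\partial\hat Q$. Then $H_0(B)$ is the permutation module $k\Omega$, and we put
$$
\Delta=\ker(k\Omega\rightarrow k).
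$$

\begin{lemma}\label{lem:low}
$H_0(D)=k$ and $H_1(D)=0$. Consequently $H_0(D')=0$ and $H_1(D')=\Delta$.
\end{lemma}

\begin{proof}
Since $\epsilon$ maps $\pi_1(\hat Q)$ onto $\langle\zeta\rangle$, we have $H_0(D)=\O/\lambda\O=k$. There is an extension
$$
1\rightarrow N\rightarrow\pi_1(\hat Q)\rightarrow\langle t\rangle\rightarrow 1,
$$
where $N$ is the fundamental group of the preimage of $X_0$ in $\tilde X$. As $\tilde X$ is simply connected, $H_1(N)$ is generated by meridians of the surfaces fixed by $t$. So $t$ acts trivially on $H_1(N)$. Also $H_1(\langle t\rangle;\O)=0$, whether $t$ has order $p$ or infinite order. The five-term exact sequence therefore shows that $H_1(D)$ is a quotient of $H_1(N)\otimes\O/\lambda\O$. Thus $\lambda H_1(D)=0$.

The coefficient sequence $0\rightarrow\O\stackrel{\lambda}{\rightarrow}\O\rightarrow k\rightarrow 0$ now gives an exact sequence
$$
0\rightarrow H_1(D)\rightarrow H_1(\hat Q;k)\rightarrow k\rightarrow 0 .
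$$
The subgroup $N$ is normally generated by $p$-th powers of elements of $\pi_1(\hat Q)$, so $H_1(\hat Q;k)=\langle t\rangle\otimes k=k$. Hence $H_1(D)=0$. The last assertion follows from the long exact sequence of the pair, since $\partial Q\neq\emptyset$.
\end{proof}

The next lemma is the only place where $\chi(Q)=0$ is used. It needs Kaplansky's theorem \cite{Ka}: if $P$ is a module over the group ring $K\Gamma$, with $K$ of characteristic zero, and $P\oplus (K\Gamma)^a\cong(K\Gamma)^a$ for some finite $a$, then $P=0$.

\begin{lemma}\label{lem:acyclic}
The complexes $D\otimes\Q$ and $D'\otimes\Q$ are contractible over $K\Gamma$.
\end{lemma}

\begin{proof}
Write $D_K=D\otimes\Q$. Since $B\otimes\Q$ is acyclic, $D_K\simeq D'\otimes\Q\simeq D_K^{4-\ast}$. By Lemma \ref{lem:low}, $D_K$ has no homology in degrees $0$ and $1$. It is therefore equivalent to a finite complex of finitely generated projective modules lying in degrees $\geq 2$. By duality it is also equivalent to such a complex lying in degrees $\leq 2$.

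It follows that the only homology of $D_K$ is a finitely generated module $P=H_2(D_K)$, and that $\Ext^1(P,N)=H^3(D_K;N)=0$ for every module $N$. So $P$ is projective. Its class in $K_0(K\Gamma)$ is $\chi(Q)[K\Gamma]=0$, which means that $P\oplus(K\Gamma)^a\cong(K\Gamma)^a$ for some $a$. Hence $P=0$.
\end{proof}

Lemma \ref{lem:acyclic} allows us to lower the dimension of the duality by one. Let $W=K\Gamma/R$. Multiplication by $\lambda$ on $W$ is onto, with kernel $\lambda^{-1}R/R\cong k\Gamma$. By change of rings, every $k\Gamma$-module $N$ satisfies
\begin{equation}\label{eq:rees}
\Ext^i_R(N,W)=\Ext^i_{k\Gamma}(N,k\Gamma).
\end{equation}
The complexes $D$, $D'$ and $B$ have no cohomology with coefficients in $K\Gamma$. So for each of them the Bockstein map $H^i(\,\cdot\,;W)\rightarrow H^{i+1}(\,\cdot\,;R)$ is an isomorphism, and Poincar\'e--Lefschetz duality becomes
\begin{equation}\label{eq:dual}
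\begin{gathered}
H^i(D;W)\cong H_{3-i}(D'),\qquad H^i(D';W)\cong H_{3-i}(D),\\
H^i(B;W)\cong H_{2-i}(B).
\end{gathered}
\end{equation}
These are the duality relations of a $3$-manifold with boundary. As usual, they match the long exact sequences of the pair up to sign.

\begin{lemma}\label{lem:inj}
Every surface $S\subset F$ is either a sphere, or is aspherical and $\pi_1$-injective.
\end{lemma}

\begin{proof}
Since $H_1(D)=0$, the boundary map $H_2(D')\rightarrow H_1(B)$ is onto. By \eqref{eq:dual}, so is the restriction map $H^1(D;W)\rightarrow H^1(B;W)$. We claim that this map is zero.

By Lemma \ref{lem:low}, every class in $H^1(D;W)$ is pulled back from $\Ext^1_R(k,W)$ by the augmentation $D\rightarrow k$. Let $Y$ be a component of $\partial Q$, and let $\Gamma_Y=\rho(\pi_1(Y))$. By Lemma \ref{lem:compress}, $\Gamma_Y\subset\Gamma_v$ for some vertex $v$. The composite $B_Y\rightarrow D\rightarrow k$ then factors as
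$$
B_Y\rightarrow H_0(B_Y)=k[\Gamma/\Gamma_Y]\rightarrow k[\Gamma/\Gamma_v]\rightarrow k .
$$
By \eqref{eq:rees}, $\Ext^1_R(k[\Gamma/\Gamma_v],W)=H^1(\Gamma_v;k\Gamma)=0$. This proves the claim.

Hence $H_1(B)=0$, and so $H_1(\hat S;k)=0$ for each fixed surface $S$. If the components of $\hat S$ are noncompact, their fundamental groups are free, and therefore trivial. Then $S$ is aspherical and $\pi_1$-injective. If they are compact, they are copies of $S$, because $\Gamma=\pi$ is torsion-free. Then $H_1(S;k)=0$. For odd $p$ the action orients the normal bundle of $S$, so $S$ is orientable. Thus $S$ is a sphere for every $p$.
\end{proof}

For a $k\Gamma$-module $N$, write $N^\ast=\Hom_{k\Gamma}(N,k\Gamma)$.

\begin{lemma}\label{lem:sequence}
We have $H_2(D)\cong\Delta^\ast$ and $H_i(D)=0$ for $i\geq 3$. There is an exact sequence
$$
0\rightarrow H^2(\Gamma;k\Gamma)\rightarrow\Delta\stackrel{e}{\rightarrow}\Delta^{\ast\ast}\rightarrow H^3(\Gamma;k\Gamma)\rightarrow 0,
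$$
where $e$ is the evaluation map. For $i\geq 4$, $H^i(\Gamma;k\Gamma)\cong\Ext^{i-3}_{k\Gamma}(\Delta^\ast,k\Gamma)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:low}, $H^i(D';W)=0$ for $i\leq 0$, and $H^1(D';W)=\Hom_R(\Delta,W)=\Delta^\ast$. The first assertion follows from \eqref{eq:dual}. Put $M=H_2(D)$. The only nonzero homology modules of $D$ are $k$ and $M$, so there is an exact triangle
\begin{equation}\label{eq:triangle}
M[2]\rightarrow D\rightarrow k
\end{equation}
in the derived category of $R$. Take cohomology with coefficients in $W$. By \eqref{eq:dual} and Lemma \ref{lem:low}, $H^2(D;W)\cong\Delta$ and $H^i(D;W)=0$ for $i\geq 3$. Using \eqref{eq:rees}, we obtain the stated isomorphisms for $i\geq 4$, together with an exact sequence
$$
0\rightarrow H^2(\Gamma;k\Gamma)\rightarrow H^2(D;W)\rightarrow\Hom_R(M,W)\rightarrow H^3(\Gamma;k\Gamma)\rightarrow 0 .
$$
Its middle map evaluates cohomology classes on homology classes.

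It remains to identify this map with $e$. Identify $D$ with $(D')^{4-\ast}$, and hence the dual of $D$ with $D'$. An element $m\in M$ is represented by a $2$-cocycle $f$ of $D'$. Write $f=\delta h$ over $\Q$. Then $m$ corresponds to the class of $h$ in $H^1(D';W)=\Delta^\ast$. An element of $\Delta$ is represented by a $1$-cycle $c$ of $D'$. Write $c=\partial b$ over $\Q$. Then the corresponding class in $H^2(D;W)$ is represented by $b$. Its value on $m$ is, up to the involution,
$$
f(b)=\pm h(\partial b)=\pm h(c)\in W .
$$
So the middle map is $e$, up to a sign.
\end{proof}

We now compute $e$ from the tree. By Lemma \ref{lem:inj}, $\Omega=\Omega_0\sqcup\Omega_1$, where $\Gamma$ acts freely on $\Omega_0$ and the stabilizers of points of $\Omega_1$ are fundamental groups of closed aspherical surfaces. There are finitely many orbits. By Lemma \ref{lem:compress}, the stabilizer of a point of $\Omega_1$ fixes a vertex of $T$. This vertex is unique, because edge stabilizers are finite. Enlarge $T$ equivariantly by attaching one new leaf for each point of $\Omega_0$. We obtain an equivariant map from $\Omega$ to the vertex set $V$, and a partition
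$$
V=\Omega_0\sqcup V_1\sqcup V_2\sqcup V_3 .
$$
Here $V_1$ is the image of $\Omega_1$, $V_2$ consists of the other vertices with one-ended stabilizer, and $V_3$ consists of the remaining vertices, whose stabilizers are finite. For $v\in V_1$, let $\Omega_v\subset\Omega_1$ be the preimage of $v$, and put $\Delta_v=\ker(k\Omega_v\rightarrow k)$.

For $v\in V_1$ and any projective $k\Gamma_v$-module $N$ we have
\begin{equation}\label{eq:hom}
\Hom_{k\Gamma_v}(\Delta_v,N)=0 .
\end{equation}
Indeed, $\Hom_{k\Gamma_v}(k\Omega_v,N)=0$ because the stabilizers of points of $\Omega_v$ are infinite, and $\Ext^1_{k\Gamma_v}(k,N)=H^1(\Gamma_v;N)=0$.

\begin{lemma}\label{lem:tree}
The module $\Delta^\ast$ is finitely generated and projective. Moreover,
$$
\ker e\cong\bigoplus_{v\in V_1}\Delta_v,\qquad \operatorname{coker} e\cong kV_2 .
$$
\end{lemma}

\begin{proof}
Since $T$ is a tree, the kernel of $kV\rightarrow k$ is the module $C_1$ of $1$-chains of $T$, which is finitely generated and projective. The map $\Omega\rightarrow V$ induces a map $\Delta\rightarrow C_1$ with kernel $A=\bigoplus_{v\in V_1}\Delta_v$. As $\Omega\neq\emptyset$, the projection $C_1\rightarrow kV_2\oplus kV_3$ is onto, and its kernel is the image of $\Delta$. The module $kV_3$ is projective, so $P=\ker(C_1\rightarrow kV_3)$ is finitely generated and projective. We have an exact sequence
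$$
0\rightarrow A\rightarrow\Delta\rightarrow P\rightarrow kV_2\rightarrow 0 .
$$
By \eqref{eq:hom}, $A^\ast=0$. Since the stabilizers of points of $V_2$ are one-ended, $\Ext^i_{k\Gamma}(kV_2,k\Gamma)=0$ for $i=0,1$. Hence $P^\ast\rightarrow\Delta^\ast$ is an isomorphism. It follows that $\Delta^{\ast\ast}=P^{\ast\ast}=P$, and by naturality $e$ is the map $\Delta\rightarrow P$ above.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:tech}}

\vspace{2mm}

We first check finiteness. Recall that a complex is {\it perfect} if it is quasi-isomorphic to a finite complex of finitely generated projective modules. The module $k\Gamma=R/\lambda R$ is perfect over $R$. By Lemma \ref{lem:tree}, so is $M\cong\Delta^\ast$, and by \eqref{eq:triangle}, so is $k$. Therefore $k\Gamma\otimes^{L}_R k$ is perfect over $k\Gamma$. To compute it, tensor a free resolution of $\Z$ over $\Z\Gamma$ with the complex $\O\stackrel{\lambda}{\rightarrow}\O$. This resolves $k$ over $R$, and reduction modulo $\lambda$ gives $k\oplus k[1]$. Thus $k$ is perfect over $k\Gamma$.

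The exact sequence
\begin{equation}\label{eq:MV}
0\rightarrow C_1\rightarrow kV\rightarrow k\rightarrow 0
\end{equation}
now shows that each $k[\Gamma/\Gamma_v]=\Ind_{\Gamma_v}^\Gamma k$ is perfect over $k\Gamma$. Induction is faithfully flat and restriction preserves projectives, so each $\Gamma_v$ is of type $FP$ over $k$.

Let $\mathcal V$ be a set of orbit representatives for $V_1\cup V_2$. By \eqref{eq:MV} and the finiteness just proved,
$$
H^i(\Gamma;k\Gamma)\cong\bigoplus_{v\in\mathcal V}\Ind_{\Gamma_v}^\Gamma H^i(\Gamma_v;k\Gamma_v)\qquad(i\geq 2).
$$
On the other hand, Lemmas \ref{lem:sequence} and \ref{lem:tree} give
$$
H^i(\Gamma;k\Gamma)\cong\bigoplus_{v\in\mathcal V}\Ind_{\Gamma_v}^\Gamma N^i_v\qquad(i\geq 2),
$$
where $N^2_v=\Delta_v$ for $v\in V_1$, $N^3_v=k$ for $v\in V_2$, and all other $N^i_v$ are zero.

We compare the two decompositions. Distinct vertex stabilizers intersect in finite groups. By Mackey's formula, the first sum, restricted to $\Gamma_v$, is therefore the direct sum of $H^i(\Gamma_v;k\Gamma_v)$ and a projective module. The module $N^i_v$ has no nonzero map to a projective $k\Gamma_v$-module, by \eqref{eq:hom} and because $\Gamma_v$ is infinite. So the isomorphism between the two sums carries $N_v^i$ into $H^i(\Gamma_v;k\Gamma_v)$. It is then the direct sum of the maps induced from these, and each of them must be an isomorphism. Hence
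$$
H^i(\Gamma_v;k\Gamma_v)\cong N^i_v\qquad(i\geq 2).
$$
For $i=0,1$ this cohomology vanishes, since $\Gamma_v$ is one-ended. Thus $\Gamma_v$ is a bounded piece for $v\in V_1$ and a closed piece for $v\in V_2$. All other vertex groups are finite. This proves Theorem \ref{thm:tech}.

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{thm:main}}

\vspace{2mm}

The map $g$ preserves the orientation, and the Lefschetz formula for periodic maps gives $\chi(F)=\chi(X)$. Since $g$ induces an inner automorphism, it has a lift $t$ which commutes with $\pi$. Put $z=t^p\in Z(\pi)$. If $z=w^p$ for some $w\in Z(\pi)$, we replace $t$ by $tw^{-1}$. Then $z=1$, and Theorem \ref{thm:tech} gives (a).

Suppose $z$ is not a $p$-th power in $Z(\pi)$. Then $z$ has infinite order. Let $x\in\pi$ satisfy $x^p=z^j$. As $\pi/Z(\pi)$ has no element of order $p$, the element $x$ is central. If $aj+bp=1$ for some integers $a,b$, then $z=(x^az^b)^p$, which is excluded. So $p$ divides $j$, and $x=z^{j/p}$ because $\pi$ is torsion-free. This shows that $\pi/\langle z\rangle$ has no element of order $p$.

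It also shows that $F=\emptyset$. Indeed, a fixed point would give a lift $tx$ of order $p$ with $x\in\pi$, and then $x^p=z^{-1}$. Hence $\chi(X)=0$, and Theorem \ref{thm:tech} gives (b).

\section{Hurwitz-type bounds and examples}

We begin with some tests which show that a group is not of $3$-manifold type. For a group $H$ of type $FP$ over $k$, write $\chi_k(H)=\sum_i(-1)^i\dim H_i(H;k)$. This is the usual Euler characteristic when $H$ has a finite classifying space.

\begin{lemma}\label{lem:tests}
Let $\Gamma$ be of $3$-manifold type at $p$, and let $k=\F_p$.
\begin{itemize}
\item[(a)] $\Gamma$ has cohomological dimension at most $3$ over $k$.
\item[(b)] If $\Gamma$ is torsion-free, every free factor of $\Gamma$ is of $3$-manifold type at $p$.
\item[(c)] If $\Gamma$ is torsion-free and nontrivial, then $\chi_k(\Gamma)\leq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
A piece $H$ is a duality group over $k$ of dimension $n=3$ or $n=2$, with dualizing module $E=H^n(H;kH)$. That is, $H^i(H;N)\cong H_{n-i}(H;E\otimes N)$ for all $kH$-modules $N$. Part (a) follows from this and the Mayer--Vietoris sequence of the graph of groups. Pieces are one-ended, hence freely indecomposable, so (b) follows from the uniqueness of the Grushko decomposition.

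For a closed piece, duality gives $\chi_k(H)=-\chi_k(H)$. For a bounded piece it gives $\chi_k(H)=\sum_j\chi(S_j)-\chi_k(H)$. In both cases $\chi_k(H)\leq 0$. Also $\chi_k(\Z)=0$ and $\chi_k(H\ast H')=\chi_k(H)+\chi_k(H')-1$. This proves (c).
\end{proof}

For example, by (a), Theorem \ref{thm:bound} applies to $\Z^n$ for $n\geq 5$. It also applies to every torsion-free centerless group which contains the fundamental group of a closed aspherical manifold of dimension at least $4$.

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{thm:bound}}

\vspace{2mm}

Suppose the homomorphism in (a) has a nontrivial kernel, and let $g$ be an element of prime order $p$ in it. Then $g$ acts trivially on $H_2(X;\Q)$, and also on $H_1(X;\Q)$ because it induces an inner automorphism. It preserves the orientation, so by Poincar\'e duality it acts trivially on all of $H_\ast(X;\Q)$. By Theorem \ref{thm:main}, some $\pi/\langle z\rangle$ is of $3$-manifold type at $p$, contrary to the hypothesis. This proves (a).

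For (b), put $b=b_2(X)$. By Minkowski's lemma a finite subgroup of $\GL_b(\Z)$ injects into $\GL_b(\F_3)$, so it has order at most $3^{b^2}$. The orientation-preserving subgroup of a group acting on $X$ has index at most $2$, and the first bound follows from (a). An element of odd prime order $p$ preserves the orientation, so it has order $p$ either in $\Out(\pi)$ or in $\GL_b(\Z)$. In the first case $p\leq c$. In the second, the $p$-th cyclotomic polynomial divides its characteristic polynomial, so $p-1\leq b$.

\vspace{3mm}

\noindent{\bf Proof of Corollary \ref{cor:hyp}}

\vspace{2mm}

(a) Cyclic torsion-free groups are of $3$-manifold type, and a non-cyclic torsion-free hyperbolic group $\pi$ has trivial center. By Guirardel and Levitt \cite{GL}, $\Out(\pi)$ has a torsion-free subgroup of finite index, so its finite subgroups have bounded order. Hence Theorem \ref{thm:bound} applies. The statement about positive Euler characteristic follows from Lemma \ref{lem:tests}(c).

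At density $0<d<1/2$, a random group on $m\geq 2$ generators is, with overwhelming probability, infinite, torsion-free and hyperbolic, with aspherical presentation complex (cf. \cite{O}). The number of relators tends to infinity while $m$ is fixed, so the Euler characteristic is positive.

(b) Let $H=\langle a,b\mid r_1,r_2\rangle$, where
$$
r_1=a\prod_{i=1}^{N}[a^i,b^i],\qquad r_2=b\prod_{i=N+1}^{2N}[b^i,a^i].
$$
The relators have length at least $2N^2$, while their small cancellation pieces have length $O(N)$. So for large $N$ the presentation satisfies $C'(1/6)$. The exponent sums show that the relators are not proper powers and that the presentation complex is acyclic. Hence $H$ is nontrivial, torsion-free and hyperbolic, the presentation complex is aspherical, and $\chi(H)=1$.

Let $\Sigma$ be the boundary of an orientable $5$-dimensional handlebody built on this presentation. It is a smooth homology $4$-sphere with fundamental group $H$. The group $\pi_1(Y\#\Sigma)=\pi_1(Y)\ast H$ is torsion-free and hyperbolic. By Lemma \ref{lem:tests}(b) and (c), it is not of $3$-manifold type at any prime. Now apply (a).

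\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{thm:linear}}

\vspace{2mm}

We use Platonov's theorem (cf. \cite[Chapter 4]{We}): for all but finitely many primes $q$, a finitely generated subgroup of $\GL_n(\C)$ has a subgroup of finite index which is residually a finite $q$-group. Choose two such primes $q_1\neq q_2$, and a characteristic subgroup $\pi'\subset\pi_1(X)$ of finite index which is residually a finite $q_i$-group for $i=1,2$. Then $\pi'$ is torsion-free. Let $X'\rightarrow X$ be the corresponding cover, so that $\chi(X')\neq 0$.

If a finite group $G$ acts on $X$, the lifts of its elements form a finite group of order at least $|G|$ acting on $X'$. The finite groups of automorphisms of $H_\ast(X';\Z)$ have bounded order. So if arbitrarily large finite groups act on $X$, then $X'$ has a periodic map $g$ of some prime order $p$ which acts trivially on $H_\ast(X';\Z)$. Its fixed-point set $F$ satisfies $\chi(F)=\chi(X')\neq 0$.

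Choose a base point in $F$. Then $g$ induces an automorphism $\alpha$ of $\pi'$ with $\alpha^p=1$, acting trivially on $H_1(\pi';\Z)$. Take $q\in\{q_1,q_2\}$ different from $p$. An automorphism of a finite $q$-group which is trivial on the Frattini quotient has $q$-power order. Hence $\alpha$ is trivial on every finite $q$-group quotient of $\pi'$ by a characteristic subgroup. These quotients separate the elements of $\pi'$, so $\alpha=1$.

The lift $t$ of $g$ which fixes the base point of the universal cover therefore has order $p$ and commutes with $\pi'$. By Theorem \ref{thm:tech}, $\pi'$ is of $3$-manifold type at $p$.

\vspace{3mm}

We end by showing that the dependence on $b_2$ in Theorem \ref{thm:bound} cannot be removed for any group.

\begin{proposition}\label{prop:sharp}
Let $\pi$ have a presentation with $m$ generators and $s$ relators, and let $n=p_1\cdots p_l$ be a product of distinct primes. Then there is a smooth $4$-manifold $X$ with
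$$
\pi_1(X)=\pi,\qquad b_2(X)\leq 2s(p_1+\cdots+p_l),
$$
and a smooth $\Z_n$-action on $X$ which has a fixed point and acts trivially on $\pi$.
\end{proposition}

\begin{proof}
Let $V$ be a $3$-dimensional handlebody of genus $m$, and let $\Z_n$ act on $X_1=\partial(V\times D^2)$ by rotating $D^2$. The action fixes $\partial V\times\{0\}$ and acts trivially on the free group $\pi_1(X_1)=\pi_1(V)$. For each relator $r$ and each $i$, choose an embedded loop in $V\times(\s^1/\Z_n)$ which represents $r$ in the first factor and has degree $p_i$ in the second. Choose these loops to be disjoint.

The preimage of such a loop in $X_1$ consists of $p_i$ circles, each representing $r^{n/p_i}$. Lifting a framing from the quotient, we identify a neighborhood of each circle with $\s^1\times D^3$ so that its stabilizer rotates the first factor. Replace all these neighborhoods equivariantly by copies of $D^2\times\s^2$, and call the result $X$.

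The numbers $n/p_i$ have greatest common divisor $1$, so $\pi_1(X)=\pi$. The action on $\pi_1(X)$ is still trivial. Finally, $\chi(X)=2-2m+2s\sum_ip_i$ and $b_1(X)\leq m$, which gives the bound on $b_2(X)$.
\end{proof}

Taking $l=1$ shows that the prime $p$ can grow linearly with $b_2$. Taking $p_1,\dots,p_l$ to be the first $l$ primes shows that the order of a cyclic group acting on $X$ can grow faster than any polynomial in $b_2$.

\end{document}
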